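\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Resolving the $\theta_{23}$ octant with a self-calibrating Silver channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well a neutrino factory can determine the octant of $\theta_{23}$ when the response of its $\tau$ detector is unknown. We show that negative muons stored with a suitable distribution of energies, which we give in closed form, produce through $\nu_\mu\to\nu_\tau$ an exact replica of the silver ($\nu_e\to\nu_\tau$) sample. The $\nu_\tau$ cross section, the efficiency and the energy migration then drop out of a sum rule for $\cos2\theta_{23}$, valid for three flavours and any density profile, at the price of a factor of about 1.8 in exposure. We also estimate analytically the reach of a 100 kton magnetized liquid argon detector at the magic baseline. For the measured $\theta_{13}$, and with $\delta$ known only to $15^\circ$, the octant is resolved at $3\sigma$ for deviations from maximal mixing down to about 2.8\%, against the (4--6)\% previously found with the silver channel for $\theta_{13}\simeq13^\circ$. The corresponding error, $0.27^\circ$, is about half of that forecast at maximal mixing for DUNE, Hyper-Kamiokande and a low-energy neutrino factory combined.
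\end{abstract}

\maketitle

\section{Introduction}

Whether $\theta_{23}$ lies below or above $45^\circ$ is one of the main open questions in neutrino oscillations \cite{octant}. The golden transition $\nu_e\to\nu_\mu$ \cite{golden} is roughly proportional to $\sin^2\theta_{23}$ and the silver transition $\nu_e\to\nu_\tau$ \cite{silver} to $\cos^2\theta_{23}$, so a neutrino factory \cite{geer} can answer it by comparing the two. This was studied in \cite{meloni}, for $8\cdot10^{21}$ muon decays and $L=4000$ km. There, $\theta_{23}=40^\circ$ could be told from its clone at $3\sigma$ for $\sin^22\theta_{13}\gtrsim10^{-3}$, and deviations of $\sin^2\theta_{23}$ from $1/2$ of (4--6)\% were visible for $\theta_{13}\simeq13^\circ$. A 10\% systematic error was assigned to the silver events, and the octant sensitivity stopped improving beyond 15--20 kton of liquid argon.

Since $\sin^22\theta_{13}\simeq0.085$ is now known, what remains of the problem is the region close to maximal mixing. DUNE and T2HK together are expected to resolve the octant at $3\sigma$ over about 73\% of the range $0.4\le\sin^2\theta_{23}\le0.6$ \cite{kundu}, which leaves a window of width $0.054$. At $\theta_{23}=45^\circ$ their combined error is forecast to be $1.04^\circ$, and $0.52^\circ$ at best when a neutrino factory is added \cite{denton}. That study leaves out the $\tau$ signal because its efficiency is too uncertain. Such forecasts also depend on the cross-section model: allowing deformations of it lowers the octant significance found in \cite{pinheiro} from $2.6\sigma$ to $1.7\sigma$ at DUNE and from $3\sigma$ to $0.3\sigma$ at T2HK.

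Here we show that the systematic error of the $\tau$ detector can be removed altogether. The same detector sees $\nu_\mu\to\nu_\tau$, the {\it discovery} channel \cite{discovery}, and a scan of the stored muon energy can make the two $\nu_\tau$ spectra identical. Matching fluxes by superposition is the idea of nuPRISM \cite{prism}, where off-axis $\nu_\mu$ beams are fitted to oscillated or to $\nu_e$ spectra (see also \cite{scope}). Superposing muon momenta has been considered for nuSTORM \cite{storm}, and near detectors as a remedy for $\nu_\mu$ cross-section errors were studied in \cite{tang}. A near detector cannot calibrate the $\tau$ response, since the beam contains no $\nu_\tau$. To our knowledge, the exact solution of the matching problem, its positivity and cost, and its use for the silver channel are new.

In Sect.~\ref{sect:octant} we express the octant through $\tau$ event numbers. Sect.~\ref{sect:replica} constructs the replica, and Sect.~\ref{sect:real} deals with finite scans, flux errors and backgrounds. The results of these sections are exact for the on-axis fluxes of eq.~(\ref{eq:flux}). Sect.~\ref{sect:maxmix} contains a sensitivity estimate, which is analytic and involves no simulation. We conclude in Sect.~\ref{sect:concl}.

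\section{The octant degeneracy}
\label{sect:octant}

The matter potential commutes with the 2--3 rotation and with ${\rm diag}(1,1,e^{i\delta})$. For any density profile the golden and silver amplitudes can therefore be written as \cite{ykt,han}
\be
{\cal A}_{e\mu}=c_{23}\,a_2+s_{23}\,e^{i\delta}a_3\,,\qquad
{\cal A}_{e\tau}=-s_{23}\,a_2+c_{23}\,e^{i\delta}a_3\,,
\ee
where the {\it solar} and {\it atmospheric} amplitudes $a_2$ and $a_3$ depend on neither $\theta_{23}$ nor $\delta$. With $I=\sin2\theta_{23}\,{\rm Re}(e^{i\delta}a_3a_2^*)$, the probabilities obey
\be
\label{eq:prob}
P_{e\tau}+P_{e\mu}=|a_3|^2+|a_2|^2\,,\qquad
P_{e\tau}-P_{e\mu}=\cos2\theta_{23}\,(|a_3|^2-|a_2|^2)-2I\,.
\ee
The clone solutions at fixed energy have been worked out in \cite{minakata,han}. We need instead a statement about event numbers.

One unpolarized muon of energy $M$ gives on axis, at distance $L$, the fluences \cite{geer}
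\be
\label{eq:flux}
\phi_e(E;M)=\frac{12\,CE^2}{M}\Big(1-\frac EM\Big),\qquad
\phi_\mu(E;M)=\frac{2\,CE^2}{M}\Big(3-\frac{2E}M\Big),\qquad
C=\frac1{\pi m_\mu^2L^2}\,,
\ee
for $E\le M$, and zero above. The $\nu_e$ come from $\mu^+$ and the $\nu_\mu$ from $\mu^-$.

Take any class of selected $\tau^-$ events, for instance the whole sample or one bin of a reconstructed variable. Let $k(E)\ge0$ be the expected number of such events per unit $\nu_\tau$ fluence at true energy $E$. This {\it response} contains the target mass, the cross section, the branching ratios, the efficiency and the migration into the bin. We assume only that it is the same in all runs and that it vanishes below a known energy $a$, set by the $\tau$ threshold or by a cut on visible energy. For $N_+$ decays of $\mu^+$ of energy $b$, and any function $f(E)$, we define
\be
[f]=N_+\int_a^b k(E)\,\phi_e(E;b)\,f(E)\,dE\,.
\ee
The expected number of silver events is $S=[P_{e\tau}]$. We also introduce $G=[P_{e\mu}]$, the number of $\tau$ events that would be seen if the silver probability were equal to the golden one. Eq.~(\ref{eq:prob}) then gives the sum rule
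\be
\label{eq:sumrule}
\cos2\theta_{23}=\frac{S-G+2[I]}{S+G-2[\,|a_2|^2]}\,,
\ee
provided that the denominator, equal to $[\,|a_3|^2-|a_2|^2]$, is not zero.

The solar terms can be bounded without knowing $\delta$. Define angles $\Theta,\chi\in[0,\pi/2]$ by
\be
\tan^2\Theta=\frac GS\,,\qquad \tan^2\chi=\frac{[\,|a_2|^2]}{[\,|a_3|^2]}\,.
\ee
From eq.~(\ref{eq:prob}), $\cos2\Theta=\cos2\theta_{23}\cos2\chi-2[I]/(S+G)$. The Cauchy--Schwarz inequality gives $2|[I]|\le(S+G)\sin2\theta_{23}\sin2\chi$. Hence $\cos2\Theta$ lies between $\cos(2\theta_{23}+2\chi)$ and $\cos(2\theta_{23}-2\chi)$, and
\be
\label{eq:bound}
|\Theta-\theta_{23}|\le\chi\,,\qquad \tan\chi\le z\equiv\max_{a\le E\le b}\left|\frac{a_2}{a_3}\right|\,.
\ee
For every response and every $\delta$, the angles $\theta_{23}$ and $\Theta$ are thus in the same octant whenever $|\Theta-\pi/4|>\arctan z$. No value of $\theta_{13}$ is needed other than to bound $z$.

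The difficulty is that $G$ is not the golden count. It contains the $\tau$ response, and computing it from a model with a 10\% normalization error would leave an error of $1.4^\circ$ on $\Theta$ at any exposure.

\section{Combining the silver and discovery channels}
\label{sect:replica}

We now show that $G$, and every other bracket in eq.~(\ref{eq:sumrule}), can be counted directly. A stored $\mu^-$ of energy $M$ yields on average
\be
\rho(M)=\int_a^M k(E)\,\phi_\mu(E;M)\,P_{\mu\tau}(E)\,dE
\ee
selected $\tau^-$ events. A run at the single energy $M=b$ is not enough, because it weights $k(E)$ differently from the silver sample. We therefore look for a distribution $n(M)$ of stored energies such that, for a given continuously differentiable function $r(E)$,
\be
\label{eq:match}
\int_E^b n(M)\,\phi_\mu(E;M)\,dM=r(E)\,\phi_e(E;b)\qquad (a\le E\le b)\,.
\ee
Let $F(E)=(1-E/b)\,r(E)$ and $u=-F'$. {\it Eq.~(\ref{eq:match}) has exactly one solution, namely}
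\be
\label{eq:n}
n(M)=\frac{6M}{b}\,w(M)\,,\qquad w(M)=u(M)-2M^2\int_M^b\frac{u(t)}{t^3}\,dt\,.
\ee
To see this, note that in terms of $w$ eq.~(\ref{eq:match}) reads $\int_E^b w(M)(3-2E/M)\,dM=F(E)$. We insert eq.~(\ref{eq:n}), exchange the order of integration, and use
\be
\frac1{t^3}\int_E^tM^2\Big(3-\frac{2E}M\Big)dM=1-\frac Et\,.
\ee
The left-hand side becomes
\be
\int_E^b u(t)\left\{\Big(3-\frac{2E}t\Big)-2\Big(1-\frac Et\Big)\right\}dt=\int_E^bu(t)\,dt=F(E)\,,
\ee
since $F(b)=0$. For uniqueness, let $w$ solve the homogeneous equation and put $g(E)=\int_E^bw\,dM/M$. Differentiating that equation gives $w=-2g$, that is $Eg'=2g$. As $g(b)=0$, both $g$ and $w$ vanish. No finite set of stored energies can do the same job, because $\phi_\mu$ jumps at $E=M$ while the right-hand side of eq.~(\ref{eq:match}) is continuous and vanishes at $b$.

{\it If $r$ is positive, non-increasing and convex, then $n$ is positive.} In that case $u=r/b-(1-E/b)\,r'$ is positive and non-increasing. Replacing $u(t)$ by $u(M)$ in the integral of eq.~(\ref{eq:n}) then gives $w(M)\ge u(M)M^2/b^2>0$. The matching is achieved by a real run, with no subtraction of samples. The number of $\mu^-$ that it requires for each $\mu^+$ is
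\be
\label{eq:kappa}
\kappa=\int_a^bn\,dM=\frac3b\int_a^bu(t)\Big(t+\frac{a^4}{t^3}\Big)dt
\le\frac3b\left\{2aF(a)+\int_a^bF\,dE\right\},
\ee
where we exchanged the order of integration and then integrated by parts. For example, $r=1$ gives $n=6M^3/b^4$: a cubic ramp of $\mu^-$ reproduces the $\nu_e$ spectrum of $\mu^+$ decay exactly, with $\kappa\le3/2$.

Suppose that $P_{\mu\tau}>0$ on $[a,b]$, and choose $r=f/P_{\mu\tau}$. Multiplying eq.~(\ref{eq:match}) by $kP_{\mu\tau}$ and integrating over $E$, we obtain our main result:
\be
\label{eq:main}
[f]=N_+\int_a^b n_f(M)\,\rho(M)\,dM\qquad\text{for every response }k\,.
\ee
Here $n_f$ is eq.~(\ref{eq:n}) for this $r$. It depends on oscillation probabilities only, whereas $\rho(M)$ is measured. The energy of the $\nu_\tau$ need never be reconstructed. Moreover, $f$ need not be known before the run. Each event carries the value of $M$ at which it was recorded, so a scan made with $n$ measures any $[f]$ through the event weights $n_f(M)/n(M)$.

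The functions $f=P_{e\mu}$ and $f=P_{e\tau}$ both lead to a small $r$ of a simple shape. For $\Delta m^2_{21}=0$ in vacuum, $P_{e\tau}/P_{\mu\tau}=\tan^2\theta_{13}/s_{23}^2\simeq0.045$ is constant. At the magic baseline \cite{magic} the oscillating factors of the two channels again cancel, and at leading order in $\theta_{13}$
\be
\frac{P_{e\tau}}{P_{\mu\tau}}=\frac{\tan^2\theta_{13}}{s_{23}^2}\,\Big(\frac E{E_R}-1\Big)^{-2},\qquad E_R\simeq7.7\ {\rm GeV}\,.
\ee
This is positive, decreasing and convex above the resonance energy $E_R$.

The statistical cost can be given exactly. Take $r=P_{e\tau}/P_{\mu\tau}$ from the hypothesis to be tested, with $n>0$, and let $N_-$ negative muons decay with the distribution $n/\kappa$. If the hypothesis is true, the two runs deliver $\nu_\tau$ spectra of the same shape, so the two samples have the same distribution in every reconstructed variable. In each bin the silver and discovery counts are independent Poisson variables, with means $S$ and
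\be
D=\frac{N_-}{\kappa N_+}\,S\,.
\ee
Given their sum, the silver count is therefore binomial, with success probability $\kappa N_+/(\kappa N_++N_-)$. The response has disappeared from the test, for samples of any size.

Let $S_0$ be the silver count that would be expected if all $N=N_++N_-$ muons were positive. For large counts, the relative variance of the ratio of the two samples is
\be
\label{eq:cost}
\frac1S+\frac1D=\frac N{S_0}\Big(\frac1{N_+}+\frac\kappa{N_-}\Big)\ \ge\ \frac{(1+\sqrt\kappa)^2}{S_0}\,,
\ee
with equality for $N_-/N_+=\sqrt\kappa$. A perfectly known detector would give $1/S_0$. {\it Complete ignorance of the $\tau$ response thus costs a factor $(1+\sqrt\kappa)^2$ in exposure, whatever the response is, and leaves no systematic floor.} We find $\kappa\lesssim0.12$ below, so this factor is about 1.8.

To evaluate $G$ we take $r=P_{e\mu}/P_{\mu\tau}$, with $P_{\mu\tau}=1-P_{\mu\mu}-P_{\mu e}$. Both probabilities come from the fit to the muon data. The terms $[I]$ and $[\,|a_2|^2]$ are obtained in the same way, and the size of $a_3$ that enters $I$ is fixed by $S+G$. Eq.~(\ref{eq:sumrule}) then determines $\theta_{23}$ with no input on the $\tau$ response and no reactor value of $\theta_{13}$.

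\section{Finite scans, flux errors and backgrounds}
\label{sect:real}

A real scan may consist of steps $a=M_0<M_1<\dots<M_J=b$. By eq.~(\ref{eq:flux}), $M\phi_\mu(E;M)$ is non-decreasing in $M$, and so is $M\rho(M)$ for any $k\ge0$. For positive $n$, with $\nu_j=\int_{M_j}^{M_{j+1}}n\,dM/M$, it follows that
\be
\sum_j\nu_j\,M_j\,\rho(M_j)\ \le\ \int_a^bn\,\rho\,dM\ \le\ \sum_j\nu_j\,M_{j+1}\,\rho(M_{j+1})\,.
\ee
Both ends are measured. The discretization error is therefore bounded by the data, and it vanishes with the step size.

Positivity also prevents flux errors from being amplified. If the true fluences are within a factor $1\pm\eta$ of the assumed ones, every integral in eq.~(\ref{eq:main}) is too, and $G/S$ changes at most by a factor $(1+\eta)/(1-\eta)$. Beam divergence and radiative corrections alter the kernel of eq.~(\ref{eq:match}) in a calculable way, which we do not include here.

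So far the backgrounds were taken to be known, as in \cite{meloni}. In principle they can be cancelled as well, given two values of the muon polarization ${\cal P}$ and a near copy of the detector. For $\mu^-$, with $y=E/M$, the on-axis spectra are proportional to $y^2\{3-2y+{\cal P}(1-2y)\}$ for $\nu_\mu$ and to $y^2(1-y)(1+{\cal P})$ for $\bar\nu_e$ \cite{geer}. Linear extrapolation of the rates to ${\cal P}=-1$ gives a pure $\nu_\mu$ beam, whose spectrum is $E^2$ times a step at $M$. Superposing steps gives any smooth $\nu_\mu$ spectrum on $[a,b]$. Subtracting the $\nu_\mu$ part of the unpolarized beam leaves a pure $\bar\nu_e$ beam, with spectrum proportional to $E^2(1-E/M)$, and these span the smooth spectra that vanish at $b$. Positive muons provide $\bar\nu_\mu$ and $\nu_e$ in the same way.

Now let a selection have arbitrary responses $k_e,k_\mu,k_\tau$ to the three flavours. With $r=P_{e\tau}/P_{\mu\tau}$, the coefficients of each $k_\beta$ agree on the two sides of
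\be
\sum_\beta P_{e\beta}\,k_\beta=r\sum_\beta P_{\mu\beta}\,k_\beta+(P_{ee}-rP_{\mu e})\,k_e+(P_{e\mu}-rP_{\mu\mu})\,k_\mu\,.
\ee
After integration with $\phi_e$, the left-hand side is the far rate of a pure $\nu_e$ beam. The first term on the right is the far rate of a synthesized $\nu_\mu$ beam, and the other two are near rates. The test therefore survives any flavour or charge misidentification. This version needs subtractions, and we have not evaluated their statistical cost. It is not used below.

\section{Deviation from maximal mixing}
\label{sect:maxmix}

We now estimate the reach of the method. As in \cite{meloni}, we take $N=8\cdot10^{21}$ decays and a liquid argon detector with $\tau$ efficiency $\varepsilon_\tau=0.334$ and negligible background. We assume that the detector is magnetized \cite{rubbia} and that it also records the golden muons, with 85\% efficiency. We set $b=50$ GeV and $a=12.5$ GeV, with efficiencies that are constant above $a$. For the $\nu_\tau$ cross section we use $\sigma_0E$ with $\sigma_0=0.335\cdot10^{-38}\,{\rm cm^2/GeV}$, half of the $\nu_\mu$ value \cite{kretzer}. These choices only fix the expected size of the samples, and the measurement does not rely on the $\tau$ efficiency or cross section being right.

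The oscillation parameters are $\Delta m^2_{ee}=2.5\cdot10^{-3}\,{\rm eV^2}$ (normal ordering), $\sin^22\theta_{13}=0.085$, $\alpha=\Delta m^2_{21}/\Delta m^2_{ee}=0.03$ and $s_{12}^2=0.31$. We define
\be
\Delta=\frac{\Delta m^2_{ee}L}{4E}\,,\qquad A=\frac{VL}2\,,\qquad
\Omega^2=(\Delta\cos2\theta_{13}-A)^2+\Delta^2\sin^22\theta_{13}\,,
\ee
for a constant matter potential $V$. We consider $L=4000$ km ($A=1.35$) and the magic baseline $L=7600$ km ($A=\pi$). For the sample sizes we may neglect the solar terms and put $\theta_{23}=45^\circ$. Then
\be
\label{eq:rates}
P_{e\mu}=P_{e\tau}=\frac{\sin^22\theta_{13}}2\,\Delta^2\,\frac{\sin^2\Omega}{\Omega^2}\,,\qquad
P_{\mu\tau}=\frac14\left|1-e^{-i(\Delta+A)}\Big\{\cos\Omega-i(\Delta\cos2\theta_{13}-A)\frac{\sin\Omega}\Omega\Big\}\right|^2 .
\ee
With $N_T$ target nucleons and $y=E/b$, the silver count is
\be
S_0=\frac{NN_T\,\varepsilon_\tau\sigma_0\,b\,\sin^22\theta_{13}}{\pi m_\mu^2}\Big(\frac{\Delta m^2_{ee}}4\Big)^2{\cal J}
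=655\,{\cal J}\ \text{per kton}\,,\qquad
{\cal J}=\int_{1/4}^16y(1-y)\frac{\sin^2\Omega}{\Omega^2}\,dy\,.
\ee
Table~\ref{tab:input} lists the ingredients. At both baselines the tabulated $r$ is decreasing and convex.

\begin{table}[h!]
\begin{tabular}{cc|cccccc|cc}
\hline\hline
$L$ (km) & $y$ & 2/8 & 3/8 & 4/8 & 5/8 & 6/8 & 7/8 & ${\cal J}$ & $\kappa$\\
\hline
4000 & $\sin^2\Omega/\Omega^2$ & 0.925 & 0.834 & 0.768 & 0.723 & 0.692 & 0.669 & 0.64 & \\
 & $r$ & 0.061 & 0.044 & 0.038 & 0.034 & 0.032 & 0.031 & & $\le0.11$\\
\hline
7600 & $\sin^2\Omega/\Omega^2$ & 0.487 & 0.227 & 0.123 & 0.076 & 0.051 & 0.036 & 0.118 & \\
 & $r$ & 0.089 & 0.018 & 0.0076 & 0.0041 & 0.0026 & 0.0018 & & $\le0.12$\\
\hline\hline
\end{tabular}
\caption{\it Values from eq.~(\ref{eq:rates}), with $r=P_{e\mu}/P_{\mu\tau}$. ${\cal J}$ follows from Simpson's rule, and $\kappa$ from eq.~(\ref{eq:kappa}) with the trapezoidal rule. Both integrands vanish at $y=1$.
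\label{tab:input}}
\end{table}

The golden count that normalizes $P_{e\mu}$ is $S/\beta$, with $\beta=0.334\cdot0.5/0.85\simeq0.2$. It adds $\beta/S$ to the variance in eq.~(\ref{eq:cost}). Near maximal mixing $d\ln(G/S)=4\,d\Theta$, so with the best sharing of the muons
\be
\label{eq:sigma}
\sigma_\Theta=\frac14\left\{\frac{(\sqrt{1+\beta}+\sqrt\kappa)^2}{S_0}+\sigma_\mu^2\right\}^{1/2}.
\ee
Here $\sigma_\mu$ is the remaining error on the average of $P_{e\mu}/P_{\mu\tau}$ from the muon data, including the feed-down from $\tau\to\mu$ decays \cite{sinha}. We assume $\sigma_\mu=0.5\%$. The reason is that the muon response can be calibrated too: eq.~(\ref{eq:match}) applied to a near copy gives it up to the ratio of fiducial masses, which the far right-sign muons fix.

It remains to control $[I]$. In the basis of $a_2$ and $a_3$, the solar state couples to the vector $(c_{13},0,-s_{13})$ with strength $\epsilon\,\Delta m^2_{ee}/2E$, where $\epsilon=\alpha s_{12}c_{12}=0.014$. We diagonalize the 1--3 block exactly, as in \cite{parke}, with $\tan2m=\Delta\sin2\theta_{13}/(A-\Delta\cos2\theta_{13})$. First-order perturbation theory in $\epsilon$ then gives
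\be
\label{eq:a2}
|a_2|=2\epsilon\Delta\,\Big|\sum_\pm c_\pm\,e^{-i\Lambda_\pm}\frac{\sin\Lambda_\pm}{\Lambda_\pm}\Big|\,,\qquad
|a_3|=|\sin2m\,\sin\Omega|\,,
\ee
where
\be
c_+=\cos m\cos(m+\theta_{13})\,,\qquad c_-=\sin m\sin(m+\theta_{13})\,,\qquad
\Lambda_\pm=\tfrac12(\Delta+A\pm\Omega)-\alpha\Delta\cos2\theta_{12}\,.
\ee
Near maximal mixing $\Theta-\theta_{23}\simeq[I]/[\,|a_3|^2]$, so an error $\sigma_\delta$ on the phase moves $\theta_{23}$ by at most $z\,\sigma_\delta$.

At 4000 km, $z\simeq0.08$. This baseline is useful only if $\delta$ is very well known, and we quote it with $\delta$ and the density held fixed.

At the magic baseline, whose value for the octant was pointed out in \cite{gandhi}, $\Lambda_+\simeq\pi$. There eq.~(\ref{eq:a2}) gives $|a_2/a_3|=0.0055$, $0.0042$ and $0.0036$ at $y=1/4$, $1/2$ and $1$. We take $z=0.006$ and $\sigma_\delta=15^\circ$, slightly more than the $13.9^\circ$ forecast for DUNE and Hyper-Kamiokande at $\delta=-90^\circ$ \cite{denton}. This contributes $0.09^\circ$. A 1\% change of the density shifts $\Lambda_+$ by $0.03$, and $a_2/a_3$ by $0.0025$ in the mean over the sample. Neutrino factory data at this baseline can measure the density to 0.24\% \cite{gandhi}. We allow 0.5\%, which contributes $0.07^\circ$. Both terms are added in quadrature to eq.~(\ref{eq:sigma}).

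\begin{table}[h!]
\begin{tabular}{cccc|ccc}
\hline\hline
$L$ (km) & mass (kton) & $N$ & $\delta$ and density & $S_0$ & $\sigma(\theta_{23})$ & $3\sigma$ deviation\\
\hline
4000 & 10 & $8\cdot10^{21}$ & fixed & 4200 & $0.32^\circ$ & 3.4\%\\
4000 & 100 & $8\cdot10^{21}$ & fixed & 42000 & $0.12^\circ$ & 1.3\%\\
7600 & 40 & $10^{22}$ & $15^\circ$, 0.5\% & 3900 & $0.36^\circ$ & 3.8\%\\
7600 & 100 & $8\cdot10^{21}$ & $15^\circ$, 0.5\% & 7700 & $0.27^\circ$ & 2.8\%\\
\hline\hline
\end{tabular}
\caption{\it Estimated reach with an unknown $\tau$ response. The last column is the smallest $|2\sin^2\theta_{23}-1|$ for which maximal mixing and the wrong octant are excluded at $3\sigma$, for one degree of freedom. For two-parameter contours it should be multiplied by 1.15.
\label{tab:reach}}
\end{table}

The results are collected in Table~\ref{tab:reach}. Since eq.~(\ref{eq:sumrule}) measures $\cos2\theta_{23}$ with its sign, the same deviation excludes both maximal mixing and the wrong octant.

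With 10 kton and $\delta$ fixed, the reach matches the 4\% of \cite{meloni}, although $\sin^22\theta_{13}$ is less than half as large and the $\tau$ response is left free. It also keeps improving with the mass. With 100 kton at the magic baseline, the unresolved window is $0.486\lesssim\sin^2\theta_{23}\lesssim0.514$, about half as wide as that of DUNE and T2HK \cite{kundu}. At the mass and muon number of \cite{denton}, the error is $0.36^\circ$, against their $0.52^\circ$.

These comparisons set an idealized estimate against simulations that include backgrounds, and our setup needs a higher muon energy and a longer baseline than that of \cite{denton}. The hardest requirement is the $\tau$ charge. At the magic baseline, $\bar\nu_\mu\to\bar\nu_\tau$ events outnumber the silver ones by about sixty, so the wrong-charge probability must be of order $10^{-3}$ or less, and known. The other assumptions matter less. The last entry of Table~\ref{tab:reach} becomes 3.1\% if the site is 2\% off the magic condition, and about 4\% if $\sigma_\mu=2\%$. For inverted ordering the muon charges are exchanged, and the smaller antineutrino cross section raises the statistical errors by about $\sqrt2$.

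\section{Conclusions}
\label{sect:concl}

We have shown that the silver channel can calibrate itself. A unique distribution of stored $\mu^-$ energies, eq.~(\ref{eq:n}), makes the $\nu_\tau$ spectrum from $\nu_\mu\to\nu_\tau$ coincide with that from $\nu_e\to\nu_\tau$. It is positive whenever the ratio of the two probabilities is non-increasing and convex. The octant then follows from the sum rule of eq.~(\ref{eq:sumrule}), for any $\nu_\tau$ cross section, efficiency and energy migration. The systematic error assigned to the $\tau$ detector in \cite{meloni} is replaced by a factor $(1+\sqrt\kappa)^2\simeq1.8$ in exposure.

We have also estimated that a 100 kton detector at the magic baseline would resolve the octant at $3\sigma$ down to a 2.8\% deviation from maximal mixing, with only a loose knowledge of $\delta$. Unlike the cancellation itself, this figure rests on a simplified detector and on a constant density. A full simulation with backgrounds, and a design for a ring with variable energy, are needed to confirm it.

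\end{document}
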